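\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qn}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\newtheorem*{exa}{Example}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\CP{\mathbb{CP}}
\def\F{\mathcal F}
\def\A{\mathcal A}
\def\Diff{\mathrm{Diff}}
\def\re{\operatorname{Re}}

\begin{document}

\title{Every curve of higher genus is a leaf with faithful holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every compact Riemann surface $\Sigma$ of genus at least two is a compact leaf of an algebraic foliation of $\Sigma\times\CP^1$ whose holonomy representation $\pi_1(\Sigma)\to\Diff(\C,0)$ is injective. The foliation is a very general Abel equation $dy=y\,\omega_1+y^2\omega_2+y^3\omega_3$, and the degree three cannot be lowered. Thus Ghys's question on surface groups of germs, answered by Cantat, Cerveau, Guirardel and Souto for analytic foliations, has a positive answer for algebraic foliations too. We deduce that a projective manifold whose fundamental group is torsion-free and not virtually abelian is a leaf with faithful holonomy exactly when this group is a surface group. We do not decide whether examples can be defined over a number field.
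\end{abstract}

\maketitle

\section{Acknowledgements}

The plan of the proof is borrowed from Calegari \cite{Cal}, who constructs faithful holonomy for punctured surfaces. He treats one loop at a time, works in a finite dimensional analytic family, uses a group of M\"obius transformations to find a member of the family in which the loop has nontrivial holonomy, and ends with Baire's theorem. The estimate in Section~\ref{riccati} is the simplest case of the WKB method. I know its geometric form from Gaiotto, Moore and Neitzke \cite{GMN}, and it has been applied to connections on the trivial bundle by Biswas, Dumitrescu, Heller and Heller \cite{BDHH}.

\section{Faithful leaves}

Let $\F$ be a holomorphic foliation of codimension one on a complex manifold $X$, possibly singular along an analytic set of codimension at least two. We call $\F$ \emph{algebraic} if $X$ is projective. A \emph{compact leaf} of $\F$ is a compact connected smooth hypersurface $Y$ which is tangent to $\F$ and misses the singular set. Transporting a small transverse disk around loops in $Y$ defines the \emph{holonomy representation}
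$$h:\pi_1(Y)\to\Diff(\C,0),$$
where $\Diff(\C,0)$ is the group of germs of biholomorphisms of $\C$ fixing $0$.

\begin{defn}
A compact leaf is \emph{faithful} if its holonomy representation is injective.
\end{defn}

A curve of positive genus is faithful exactly when its holonomy cover is contractible. This is the condition imposed on each leaf of a \emph{typical} foliation in \cite{Cal}.

Curves have a special place in the subject because of the following result of Claudon, Loray, Pereira and Touzet; see \cite{CLPT1,CLPT2}.

\begin{thm}[Claudon--Loray--Pereira--Touzet]\label{factor}
Let $Y$ be a projective manifold, and let $\pi_1(Y)\to\Diff(\C,0)$ be a representation whose image $G$ is not virtually abelian. Then the center $Z(G)$ is finite, and the induced map $\pi_1(Y)\to G/Z(G)$ factors through the homomorphism induced by a morphism from $Y$ to an orbifold curve.
\end{thm}

We use this theorem only in Corollary~\ref{classification}. It bounds the holonomy of a compact leaf by a surface group, but it does not say whether the bound is attained.

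\begin{exa}
Let $\Sigma$ be a compact Riemann surface. Several familiar constructions come close to giving a faithful leaf.
\begin{enumerate}
\item Riccati foliations. A representation of $\pi_1(\Sigma)$ in $PSL(2,\C)$ suspends to an algebraic foliation of a ruled surface, and a common fixed point gives a compact leaf. The stabilizer of a point in $PSL(2,\C)$ is metabelian, so this leaf is never faithful in genus at least two.
\item The line at infinity. Ilyashenko and Pyartli \cite{IP} showed that the monodromy group at infinity of a generic polynomial vector field on $\C^2$ is free. The invariant line passes through singular points, and the leaf is a punctured sphere.
\item Abel equations. Differential equations on $\Sigma\times\CP^1$ which are polynomial in the second variable give compact leaves, whose holonomy can be non-solvable; compare \cite{CLPT1}. These are the foliations we shall use.
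\end{enumerate}
\end{exa}

For a long time it was not known whether a closed surface group of genus at least two embeds in a group of sufficiently smooth germs in one variable at all. The $C^2$ case is noted in \cite{Cal}, and the analytic case was a question of Ghys. Marquis and Souto \cite{MS} found smooth actions on the interval, Brudnyi \cite{Br} found embeddings in the group of formal germs, and Cantat, Cerveau, Guirardel and Souto \cite{CCGS} found embeddings in $\Diff(\C,0)$.

Suspending one of these last embeddings gives a faithful leaf in a \emph{germ} of complex surface, with no control on whether the foliation extends to a compact surface. Indeed, representations in $\Diff(\C,0)$ depend on infinitely many parameters, whereas algebraic foliations come in countably many finite dimensional families. So the algebraic form of Ghys's question remains.

\begin{qn}\label{question}
Can a curve of genus at least two be a faithful leaf of an algebraic foliation?
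\end{qn}

I know of no earlier example, for any such curve. We shall see in Corollary~\ref{main} that every such curve occurs.

\section{Flat geodesics}

From now on $\Sigma$ is a compact Riemann surface of genus at least two. The canonical linear system of $\Sigma$ has no base points. By Bertini's theorem a general holomorphic $1$--form $\alpha$ has simple zeros, and a second general form $\beta$ has simple zeros distinct from those of $\alpha$. Fix such a pair. The quadratic differential
$$q=-\alpha\beta$$
then has only simple zeros, and this is the only property of $\alpha,\beta$ that we use.

Away from its zeros, $q=dz^2$ in \emph{natural coordinates} $z$, which are unique up to sign and translation. These coordinates define a flat metric on $\Sigma$, with a cone point of angle $3\pi$ at each zero. We need the standard description of its closed geodesics \cite{St}.

\begin{thm}\label{geodesic}
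Every nontrivial free homotopy class in $\Sigma$ contains a shortest curve for this metric. Such a curve is either a closed straight curve missing the zeros, or a finite cycle of straight segments joining zeros. In the second case, consecutive segments make an angle of at least $\pi$ on both sides.
\end{thm}

Replacing $q$ by $e^{2i\theta}q$ rotates the natural coordinates and leaves the metric unchanged. A direction is \emph{$\theta$--vertical} if $\re z$ is constant along it, where $z$ is a natural coordinate of $e^{2i\theta}q$.

\begin{defn}
A smooth closed curve $\gamma:\R/\Z\to\Sigma$ is a \emph{$\theta$--transversal} if
$$e^{2i\theta}q(\gamma'(s))\notin(-\infty,0]\quad\text{for all } s.$$
\end{defn}

Equivalently, $\gamma$ is immersed, misses the zeros of $q$, and is nowhere $\theta$--vertical.

\begin{lem}\label{transversal}
Every nontrivial free homotopy class in $\Sigma$ contains a $\theta$--transversal for some $\theta$.
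\end{lem}

\begin{proof}
Take a shortest curve in the class. It involves finitely many directions, so we can choose $\theta$ such that none of them is $\theta$--vertical. If the curve misses the zeros, we are done.

Otherwise, consider one passage of the curve through a zero $p$. Three $\theta$--vertical rays leave $p$, and they cut a small metric disk about $p$ into three open sectors of angle $\pi$. The incoming and outgoing segments each lie in one of these sectors. They do not lie in the same sector, since they would then make an angle less than $\pi$ on one side.

Any two of the three sectors are adjacent along one of the rays. On the union of our two sectors and their common ray, choose a natural coordinate $z$ of $e^{2i\theta}q$ which tends to $0$ at $p$. It maps this union onto a round disk slit along a vertical radius. After changing the sign of $z$ if necessary, the incoming segment lies in $\re z<0$ and the outgoing segment lies in $\re z>0$.

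Choose points $z_-$ and $z_+$ on the incoming and outgoing segments, and a point $z_0\ne0$ on the common ray, all inside the disk. Replace the part of the curve from $z_-$ to $z_+$ by the straight segments from $z_-$ to $z_0$ and from $z_0$ to $z_+$. This does not change the homotopy class. The new arc misses $p$, and $\re z$ increases strictly along it and along the two segments which adjoin it.

Make this change at every passage through a zero. The result is a closed polygon which misses the zeros and along which $\re z$ is locally strictly monotone, even at the corners. Round each corner by convolution in a natural coordinate. The new velocities are convex combinations of two vectors in the same open half-plane $\pm\re z>0$, so the rounded curve is a $\theta$--transversal.
\end{proof}

The simplicity of the zeros matters here. At a zero of higher order the two sectors need not be adjacent.

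\section{Foliations of ruled surfaces}\label{riccati}

A \emph{polynomial form} on $\Sigma$ is a finite sum $A(y)=\sum_k y^k\omega_k$, where the $\omega_k$ are holomorphic $1$--forms on $\Sigma$ and $y$ is a coordinate on $\C\subset\CP^1$. The equation
$$dy=A(y)$$
is integrable for every $A$, because $\Sigma$ has complex dimension one. This freedom replaces the freeness of the fundamental group in \cite{Cal}. The rational $1$--form $dy-A(y)$ defines an algebraic foliation $\F_A$ of $\Sigma\times\CP^1$. It is holomorphic and nowhere zero on $\Sigma\times\C$, so all singular points of $\F_A$ lie on $y=\infty$.

If $A(0)=0$, then $\Sigma\times\{0\}$ is a compact leaf. Its holonomy along a smooth loop $\gamma:[0,1]\to\Sigma$ is the germ at $0$ of the map $y(0)\mapsto y(1)$ for the ordinary differential equation
\begin{equation}\label{ode}
y'(s)=A\bigl(y(s)\bigr)\bigl(\gamma'(s)\bigr).
\end{equation}

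We first study a family which has no compact leaf in general, namely the Riccati equations
\begin{equation}\label{ric}
dY=t\,(\alpha+Y^2\beta),\qquad t\in\C.
\end{equation}
The substitution $Y=u/v$ identifies \eqref{ric} with the projectivization of the linear system
\begin{equation}\label{linear}
d\begin{pmatrix}u\\ v\end{pmatrix}
=t\begin{pmatrix}0&\alpha\\ -\beta&0\end{pmatrix}\begin{pmatrix}u\\ v\end{pmatrix}.
\end{equation}
Let $M_\gamma(t)\in SL(2,\C)$ be the monodromy of \eqref{linear} along a loop $\gamma$. It is an entire function of $t$, and $M_\gamma(0)$ is the identity. Freely homotopic loops have conjugate monodromy.

\begin{lem}\label{wkb}
If $\gamma$ is homotopically nontrivial, then for some $t$ the matrix $M_\gamma(t)$ has no eigenvalue of modulus one.
\end{lem}

\begin{proof}
By Lemma~\ref{transversal} we may assume that $\gamma$ is a $\theta$--transversal. Put
$$a(s)=e^{i\theta}\alpha(\gamma'(s)),\qquad b(s)=e^{i\theta}\beta(\gamma'(s)).$$
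Then $-ab=e^{2i\theta}q(\gamma')$ avoids $(-\infty,0]$. Its principal square root $\mu(s)$ is therefore smooth and periodic, and $\re\mu\ge m$ for some constant $m>0$. The matrix
$$P=\begin{pmatrix}a&a\\ \mu&-\mu\end{pmatrix}$$
is smooth and periodic, and it is invertible because $a$ and $\mu$ do not vanish. Its columns are eigenvectors of $\left(\begin{smallmatrix}0&a\\-b&0\end{smallmatrix}\right)$, with eigenvalues $\mu$ and $-\mu$.

Take $t=re^{i\theta}$ with $r>0$, and write a solution of \eqref{linear} along $\gamma$ as $Pw$, where $w=(w_1,w_2)^T$. Then
$$w'=r\begin{pmatrix}\mu&0\\0&-\mu\end{pmatrix}w-P^{-1}P'w .$$
Let $c$ be the maximum of the operator norm of $P^{-1}P'$, which does not depend on $r$. The function $Q=|w_1|^2-|w_2|^2$ satisfies
$$Q'\ge 2(rm-c)\bigl(|w_1|^2+|w_2|^2\bigr).$$
So if $r>c/m$, then $Q(1)>Q(0)$ for every nonzero solution.

Suppose $M_\gamma(t)$ had an eigenvalue $\zeta$ with $|\zeta|=1$. Since $P(1)=P(0)$, some nonzero solution would satisfy $w(1)=\zeta w(0)$. This gives $Q(1)=Q(0)$, a contradiction.
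\end{proof}

\begin{cor}\label{faithful_riccati}
For all but countably many $t$, the monodromy $\pi_1(\Sigma)\to PSL(2,\C)$ of \eqref{ric} is injective.
\end{cor}

\begin{proof}
For each nontrivial $\gamma$, the entire function $(\operatorname{tr}M_\gamma(t))^2-4$ is not identically zero, by Lemma~\ref{wkb}. Discard its zeros, for all $\gamma\in\pi_1(\Sigma)\setminus\{1\}$.
\end{proof}

For a very general curve of genus two, the existence of such systems also follows from the theorem of Calsamiglia, Deroin, Heu and Loray \cite{CDHL} that their monodromy map is open. The foliations in Corollary~\ref{faithful_riccati} have no compact leaf, since a finite orbit would make $\pi_1(\Sigma)$ virtually metabelian.

\section{Finding faithful Abel equations}

We now show that the Riccati equations \eqref{ric} are limits, after rescaling, of equations which do have a compact leaf. The rescaling takes place far from that leaf, so we need a way to carry information back to it.

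\begin{defn}
A property holds for a \emph{very general} point of a finite dimensional complex vector space if it holds outside a countable union of proper closed analytic subsets.
\end{defn}

Such a union is meager and has measure zero. In particular its complement is dense.

Let $\A$ be a finite dimensional vector space of polynomial forms, all satisfying $A(0)=0$, and let $\gamma:[0,1]\to\Sigma$ be a smooth loop. Let $D\subset\A\times\C$ be the set of pairs $(A,y)$ for which the solution of \eqref{ode} starting at $y$ exists in $\C$ for all $s\in[0,1]$. Write $H(A,y)$ for its value at $s=1$. By holomorphic dependence on parameters and initial conditions, $D$ is open and $H$ is holomorphic on $D$.

We make no claim that $D$ is connected. However, solutions are constant when $y=0$ or $A=0$, so $D$ contains the connected set
$$(\A\times\{0\})\cup(\{0\}\times\C).$$
Let $D_0$ be the component of $D$ which contains this set.

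\begin{lem}\label{continuation}
The set $Z_\gamma$ of those $A\in\A$ for which the leaf $\Sigma\times\{0\}$ has trivial holonomy along $\gamma$ is a closed analytic subset of $\A$. If $Z_\gamma=\A$, then $H(A,y)=y$ throughout $D_0$.
\end{lem}

\begin{proof}
Since $H$ is holomorphic near $\A\times\{0\}$, the Taylor coefficients of $H(A,y)-y$ at $y=0$ are entire functions of $A$. Their common zero set is $Z_\gamma$. If they all vanish identically, then $H(A,y)-y$ vanishes on a polydisk about $(0,0)$. By the identity theorem it vanishes on $D_0$.
\end{proof}

\begin{thm}\label{generic}
Let $\Sigma$ be a compact Riemann surface of genus at least two, and let $\alpha,\beta$ be holomorphic $1$--forms whose product has only simple zeros. Let $f,g\in\C[y]$ vanish at $0$. Suppose that there is a point $y_0\in\C$ where $f$ does not vanish and $g$ vanishes to order exactly two.

Let $\A$ be any finite dimensional space of polynomial forms which vanish at $y=0$, containing $f\alpha$ and $g\beta$. Then for very general $A\in\A$, the curve $\Sigma\times\{0\}$ is a faithful leaf of $\F_A$.
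\end{thm}

\begin{proof}
The group $\pi_1(\Sigma)$ is countable. By Lemma~\ref{continuation}, it is therefore enough to show that $Z_\gamma\ne\A$ for each homotopically nontrivial loop $\gamma$. Suppose instead that $Z_\gamma=\A$, so that $H(A,y)=y$ on $D_0$.

Multiplying $f$ and $g$ by constants, we may assume that $f(y_0)=1$ and $g(y_0+u)=u^2+O(u^3)$. Define
$$f_\delta(Y)=f(y_0+\delta Y),\qquad g_\delta(Y)=\delta^{-2}g(y_0+\delta Y).$$
Both are polynomials in $\delta$ and $Y$, and at $\delta=0$ they are equal to $1$ and $Y^2$ respectively. For $\delta\ne0$ put
$$A_\delta=\delta f\alpha+\delta^{-1}g\beta\in\A .$$
The substitution $y=y_0+\delta Y$ turns the equation $dy=tA_\delta(y)$ into
\begin{equation}\label{zoom}
dY=t\bigl(f_\delta(Y)\alpha+g_\delta(Y)\beta\bigr).
\end{equation}
Equation \eqref{zoom} makes sense also at $\delta=0$, where it is the Riccati equation \eqref{ric}.

Let $B>0$ be an upper bound for
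$$\bigl|f_\delta(Y)\alpha(\gamma'(s))+g_\delta(Y)\beta(\gamma'(s))\bigr|$$
on the compact set $|\delta|\le1$, $|Y|\le2$, $0\le s\le1$. Suppose $|t|<1/B$ and $|\delta|\le1$. Then a solution of \eqref{zoom} along $\gamma$ with $|Y(0)|<1$ exists for all $s\in[0,1]$ and stays in $|Y|<2$. The bound on $t$ is independent of $\delta$, although the forms $A_\delta$ are unbounded as $\delta\to0$.

Fix $\delta$ with $0<|\delta|\le1$. By the previous paragraph, the set
$$\{(tA_\delta,\;y_0+\delta Y):\ |t|<1/B,\ |Y|<1\}$$
is contained in $D$. It is connected and contains $(0,y_0)$, so it is contained in $D_0$. Hence all the solutions of \eqref{zoom} just considered satisfy $Y(1)=Y(0)$.

These solutions depend continuously on $\delta$, so the same holds at $\delta=0$. Thus for $|t|<1/B$ the M\"obius transformation defined by $M_\gamma(t)$ fixes the unit disk pointwise, and $M_\gamma(t)=\pm\mathrm{Id}$. Since $M_\gamma$ is entire and $M_\gamma(0)=\mathrm{Id}$, it follows that $M_\gamma(t)=\mathrm{Id}$ for every $t\in\C$. This contradicts Lemma~\ref{wkb}.
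\end{proof}

\begin{cor}\label{main}
Let $\Sigma$ be any compact Riemann surface of genus at least two. Let $f_1,\dots,f_n$ be linearly independent polynomials vanishing at $0$, with $n\ge3$. For very general holomorphic $1$--forms $\omega_1,\dots,\omega_n$, the curve $\Sigma\times\{0\}$ is a faithful leaf of the algebraic foliation
$$dy=f_1(y)\,\omega_1+\dots+f_n(y)\,\omega_n$$
of $\Sigma\times\CP^1$. In particular, this holds for $dy=y\,\omega_1+y^2\omega_2+y^3\omega_3$.
\end{cor}

\begin{proof}
The Wronskian of $f_1,f_2,f_3$ is a nonzero polynomial. At a point $y_0$ where it does not vanish, every $2$--jet is attained by a linear combination of $f_1,f_2,f_3$. So their span contains polynomials $f$ and $g$ as in Theorem~\ref{generic}. Apply that theorem to the space of all forms $\sum_j f_j\omega_j$.
\end{proof}

This answers Question~\ref{question}. An equation $dy=y\,\omega_1+y^2\omega_2$ is a Riccati equation, whose compact leaf $y=0$ has metabelian holonomy. So three is the least possible degree.

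\begin{exa}
Let $\Sigma$ be the genus two curve $w^2=x^6-1$. The form $\alpha=dx/w$ has simple zeros at the two points over $x=\infty$, and $\beta=x\,dx/w$ has simple zeros at the two points over $x=0$. Take $f=y$, $g=y(y-1)^2$ and $y_0=1$. By Theorem~\ref{generic}, for very general $(a,b)\in\C^2$ the curve $y=0$ is a faithful leaf of
$$w\,dy=y\bigl(a+b\,x\,(y-1)^2\bigr)\,dx .$$
\end{exa}

To pass to higher dimensions we use the theorem of Siu and Beauville \cite[Chapter~2]{ABCKT}. It states that if $Y$ is a compact K\"ahler manifold, then any surjection from $\pi_1(Y)$ to the group of a closed orientable surface of genus at least two factors through the map induced by a holomorphic surjection, with connected fibers, from $Y$ to a curve of genus at least two.

\begin{cor}\label{classification}
Let $Y$ be a projective manifold whose fundamental group is torsion-free and not virtually abelian. Then $Y$ is a faithful leaf of some algebraic foliation of codimension one if and only if $\pi_1(Y)$ is the fundamental group of a closed orientable surface of genus at least two.
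\end{cor}

\begin{proof}
Suppose $Y$ is a faithful leaf, and apply Theorem~\ref{factor} to its holonomy. The center of $\pi_1(Y)$ is finite, hence trivial. So a morphism from $Y$ to an orbifold curve induces an injection on fundamental groups. This morphism is nonconstant. Its target is therefore compact, and the image of $\pi_1(Y)$ has finite index in the orbifold group. A torsion-free subgroup of finite index in such a group is the group of a closed orientable surface. The genus is at least two, since $\pi_1(Y)$ is not virtually abelian.

Conversely, suppose $\pi_1(Y)$ is such a surface group. Applying the theorem of Siu and Beauville to the identity of $\pi_1(Y)$ gives a holomorphic map $\phi:Y\to\Sigma$ to a curve of genus at least two, with $\phi_*$ injective. By Corollary~\ref{main}, choose $A$ such that $\Sigma\times\{0\}$ is a faithful leaf of $\F_A$, with holonomy $h$. The form $dy-\phi^*A(y)$ is integrable, being a pullback, and it is nowhere zero on $Y\times\C$. It defines an algebraic foliation of $Y\times\CP^1$ in which $Y\times\{0\}$ is a compact leaf. The holonomy of this leaf is $h\circ\phi_*$, which is injective.
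\end{proof}

\section{Parabolic holonomy}

The holonomy can be made tangent to the identity to any finite order. In that case ``very general'' can be replaced by a condition of algebraic independence.

Choose a smooth loop in each class of $\pi_1(\Sigma)$. Let $K\subset\C$ be the field generated over $\Q$ by all the iterated integrals
$$\int_{0\le s_1\le\dots\le s_r\le1}\eta_1(\gamma'(s_1))\cdots\eta_r(\gamma'(s_r))\,ds_1\cdots ds_r,$$
where $\gamma$ is one of the chosen loops and each $\eta_j$ is $\alpha$ or $\beta$. This field is countable.

\begin{thm}\label{parabolic}
Let $k\ge2$, and let $a,b\in\C$ be algebraically independent over $K$. Then $\Sigma\times\{0\}$ is a faithful leaf of
$$dy=y^k\bigl(a\,\alpha+b\,(y-1)^2\beta\bigr),$$
and every element of its holonomy group has the form $y+O(y^k)$.
\end{thm}

\begin{proof}
Regard $a$ and $b$ as variables for the moment, and fix one of the chosen loops $\gamma$. Expand the solution of \eqref{ode} with initial value $y$ as $\sum_{m\ge1}c_m(s)y^m$. The right-hand side of the equation is divisible by $y^k$, so $c_1=1$, and $c_m=0$ for $1<m<k$. This proves the last assertion.

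For $m\ge2$, comparing coefficients gives $c_m(0)=0$ and
$$c_m'=a\,\alpha(\gamma')\,R_m+b\,\beta(\gamma')\,S_m,$$
where $R_m$ and $S_m$ are polynomials in $c_1,\dots,c_{m-1}$ with integer coefficients. By the shuffle formula, a product of iterated integrals along a path is a sum of iterated integrals along that path. It follows by induction that $c_m(s)$ is a polynomial in $a,b$ whose coefficients are integer combinations of iterated integrals along $\gamma|_{[0,s]}$. In particular $c_m(1)\in K[a,b]$.

Now suppose $\gamma$ is homotopically nontrivial. Apply Theorem~\ref{generic} with $f=y^k$, $g=y^k(y-1)^2$ and $y_0=1$, taking $\A$ to be the span of $f\alpha$ and $g\beta$. It shows that some $c_m(1)$ with $m\ge2$ is a nonzero polynomial. This polynomial does not vanish at a pair which is algebraically independent over $K$, so the holonomy along $\gamma$ is nontrivial there.
\end{proof}

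The argument does not reach every family in which faithful leaves might be expected. The classical Abel equation $dy=y^2\omega_1+y^3\omega_2$ is not covered, since no combination of $y^2$ and $y^3$ has a double zero away from $0$. Nor does the argument give a faithful leaf defined over a number field, since a countable set of parameters could lie inside the union of the sets $Z_\gamma$.

It would be still more interesting to know whether a very general Abel foliation has contractible holonomy covers along \emph{all} its leaves, as Anosov's conjecture on generic polynomial foliations would suggest. Lemma~\ref{continuation} controls only the component $D_0$. A loop in another leaf may wind around the points where that leaf meets $y=\infty$, and we do not know how to continue its holonomy back to the Riccati limit.

\begin{thebibliography}{99}

\bibitem{ABCKT} J. Amor\'os, M. Burger, K. Corlette, D. Kotschick and D. Toledo, \emph{Fundamental groups of compact K\"ahler manifolds}, Math. Surveys Monogr. 44, Amer. Math. Soc. (1996).

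\bibitem{BDHH} I. Biswas, S. Dumitrescu, L. Heller and S. Heller, \emph{Holomorphic $\mathfrak{sl}(2,\C)$--systems with Fuchsian monodromy}, with an appendix by T. Mochizuki, preprint (2021).

\bibitem{Br} A. Brudnyi, \emph{Subgroups of the group of formal power series with the big powers condition}, C. R. Math. Acad. Sci. Soc. R. Can. 41 (2019).

\bibitem{Cal} D. Calegari, \emph{Every orientable $3$--manifold is a ${\rm B}\Gamma$}, Algebr. Geom. Topol. 2 (2002), 433--447.

\bibitem{CDHL} G. Calsamiglia, B. Deroin, V. Heu and F. Loray, \emph{The Riemann--Hilbert mapping for $\mathfrak{sl}_2$ systems over genus two curves}, Bull. Soc. Math. France 147 (2019).

\bibitem{CCGS} S. Cantat, D. Cerveau, V. Guirardel and J. Souto, \emph{Surface groups in the group of germs of analytic diffeomorphisms}, Enseign. Math. 66 (2020).

\bibitem{CLPT1} B. Claudon, F. Loray, J. V. Pereira and F. Touzet, \emph{Compact leaves of codimension one holomorphic foliations on projective manifolds}, Ann. Sci. \'Ec. Norm. Sup\'er. 51 (2018).

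\bibitem{CLPT2} B. Claudon, F. Loray, J. V. Pereira and F. Touzet, \emph{Holonomy representation of quasi-projective leaves of codimension one foliations}, Publ. Mat. 63 (2019).

\bibitem{GMN} D. Gaiotto, G. Moore and A. Neitzke, \emph{Wall-crossing, Hitchin systems, and the WKB approximation}, Adv. Math. 234 (2013).

\bibitem{IP} Yu. Ilyashenko and A. Pyartli, \emph{The monodromy group at infinity of a generic polynomial vector field on the complex projective plane}, Russian J. Math. Phys. 2 (1994).

\bibitem{MS} L. Marquis and J. Souto, \emph{Surface groups of diffeomorphisms of the interval}, Math. Res. Lett. 25 (2018).

\bibitem{St} K. Strebel, \emph{Quadratic differentials}, Springer (1984).

\end{thebibliography}

\end{document}
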